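\documentclass{amsart}
\usepackage{amssymb}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\P{{\mathbb P}}
\newcommand\one{{\mathbf 1}}
\newcommand\Sing{\operatorname{Sing}}
\renewcommand{\setminus}{\smallsetminus}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Bilipschitz invariance of multiplicity]{The Euler decomposition
and the bilipschitz invariance of the multiplicity of complex
hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the metric Zariski multiplicity conjecture for a class of
hypersurface germs whose tangent cones may have singular loci of any
dimension. The hypothesis concerns only one of the two germs. It holds,
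for instance, if the initial form depends on at most four of the
coordinates of $\C^n$.

It follows that in every dimension an ambient bilipschitz homeomorphism
between complex hypersurfaces preserves the multiplicity outside a set
of codimension five. In $\C^5$, the first open case of the conjecture,
we obtain it for multiplicity three, and whenever the singular surfaces
of the components of the projectivized tangent cone are planes or cones.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{Z}, Zariski asked whether the embedded topology of a reduced
complex hypersurface germ determines its multiplicity. Counterexamples in
four or more variables have recently been announced by OpenAI; see the
introduction of \cite{S2}. The metric version of the question is open.
This \emph{metric Zariski conjecture} states that two reduced
hypersurface germs in $(\C^n,0)$ have the same multiplicity if a
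bilipschitz homeomorphism of $(\C^n,0)$ takes one to the other. For
germs of arbitrary codimension the multiplicity is not a bilipschitz
invariant, by an example of Birbrair, Fernandes, Sampaio and Verbitsky
\cite{BFSV}.

Fernandes and Sampaio \cite{FS} reduced the conjecture to irreducible
homogeneous hypersurfaces and proved it for $n=3$. Their argument
applies whenever the Milnor fiber has non-zero Euler characteristic. The
conjecture is also known for multiplicity two (see \cite{S2} for
references). The most recent advance is due to Sampaio \cite{S2}, who
proves it when each component of the tangent cone has a singular locus
of dimension at most two, and hence for $n=4$. As he explains, the
obstacle to going further is that one needs the degrees and Chern
classes of the singular strata, and by \cite{BFSV} the metric of a cone
of dimension three or more does not determine these in general.

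In this paper we control these numbers for two kinds of strata of
arbitrary dimension. We first need some terminology. A \emph{cone} is a
non-empty algebraic subset of a complex vector space which is stable
under multiplication by scalars. Dimensions are those of the cones, not
of their projectivizations, and all metrics are outer metrics.

\begin{definition}[Euler decomposition]\label{def:pieces}
Let $X=\{P=0\}$, with $P$ an irreducible homogeneous polynomial, and let
$F_x$ be the Milnor fiber of $P$ at $x\in X$. Put
$\mu_X(x)=\chi(F_x)-1$ for $x\in X$, and $\mu_X=0$ outside $X$. This
constructible function has a unique expression
\begin{equation}\label{eq:decomp}
\mu_X=\sum_Z w_Z\one_Z
\end{equation}
as a finite sum over distinct irreducible algebraic sets $Z$, with
non-zero integers $w_Z$. We call these sets the \emph{pieces} of $X$.
They are cones, and they lie in $\Sing X$.
\end{definition}

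\begin{definition}[Elementary]
An irreducible cone $Z$ is \emph{elementary} if it is stable under
translation by a linear subspace $\Lambda$ with
$\dim Z-\dim\Lambda\le2$.
\end{definition}

Thus an elementary cone is a linear space or a cylinder
$C\oplus\Lambda$, where $C$ is the cone over a projective curve.

\begin{definition}[Admissible]\label{def:admissible}
A linear subspace is \emph{distinguished} for $X$ if it is a piece of
$X$ or an irreducible component of $\Sing X$. By induction on the
ambient dimension, we call $X$ \emph{admissible} if each of its pieces is
either elementary or an admissible hypersurface of a distinguished
subspace.
\end{definition}

\begin{theorem}\label{th:main}
Let $(H,0)$ and $(H',0)$ be reduced hypersurface germs in $\C^n$, and
suppose that a bilipschitz homeomorphism of $(\C^n,0)$ takes $H$ to $H'$.
Assume that each irreducible component of the tangent cone of $H$ is
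admissible or has $\chi(F_0)\ne0$. Then $H$ and $H'$ have the same
multiplicity at $0$.
\end{theorem}

Nothing is assumed about $H'$. The next proposition gives a condition
for admissibility which can be read from the singular locus alone.

\begin{proposition}\label{prop:criterion}
Let $X_0\subset\C^r$ be an irreducible hypersurface cone. Suppose that
each irreducible component of $\Sing X_0$ has dimension at most two or is
a linear subspace of dimension at most four. Then $X_0\times\C^k$ is
admissible for all $k\ge0$.
\end{proposition}

The case in which $k=0$ and there are no components of dimension greater
than two recovers the theorem of \cite{S2} stated above.

\begin{corollary}\label{cor:cases}
The metric Zariski conjecture holds for $H$ in each of these cases:
\begin{enumerate}
\item $n$ is arbitrary, and each irreducible factor of the initial form
of $H$ is a polynomial in at most four linear forms;
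\item $n=5$, and each singular surface of each component of the
projectivized tangent cone of $H$ is a plane or a projective cone over a
curve;
\item $H$ has multiplicity three, and its initial form is a polynomial
in at most five linear forms.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:codim}
Let $H$ be a reduced hypersurface in an open set $U\subset\C^n$. There is
a closed analytic set $\Sigma\subset H$ of dimension at most $n-5$ with
the following property. If $\varphi$ is a bilipschitz homeomorphism of $U$
onto an open subset of $\C^n$ and $\varphi(H)$ is a hypersurface, then
$m(H,x)=m(\varphi(H),\varphi(x))$ for all $x\in H\setminus\Sigma$.
\end{corollary}

We show in Section \ref{sec:decomp} that the Euler decomposition is a
bilipschitz invariant, and in Section \ref{sec:sections} that the degree
can be recovered from the generic linear sections of the pieces. The main
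new point is in Section \ref{sec:cylinders}: a cone which is bilipschitz
homeomorphic to an elementary cone is again elementary, with the same
numerical data. The proofs are completed in Section
\ref{sec:invariance}, and Section \ref{sec:examples} gives examples to
which the earlier criteria do not apply.

The plan of isolating the degree in a formula whose other terms are
invariants is that of \cite{S2}, where the formula is the one of
Parusi\'nski and Pragacz \cite{PP}. The recursion we use is a form of that
formula, and also of Massey's formula for the L\^e numbers of a
homogeneous polynomial \cite{M}. When all the pieces are linear our
argument is close to Massey's topological invariance of the L\^e numbers
of aligned singularities, which Eyral \cite{E} applied to
equimultiplicity of families. The use of the Gysin sequence to find the
degree of a cone goes back to Prill \cite{Pr}, and for cones over curves
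to Fern\'andez de Bobadilla, Fernandes and Sampaio \cite{FFS}.

We do not prove the full conjecture, even in $\C^5$. What remains there
is the case of a tangent cone with a component which has $\chi(F_0)=0$ and
is singular along a projective surface other than a plane or a cone.

\section{The Euler decomposition}\label{sec:decomp}

We will use three known results.
\begin{enumerate}
\item[(R)] A complex analytic germ which is bilipschitz homeomorphic to a
germ of Euclidean space is smooth (\cite[Theorem 4.2]{S1}; see also
\cite{BFLS}).
\item[(T)] If two complex analytic germs are bilipschitz homeomorphic, then
there is a bilipschitz homeomorphism between their tangent cones which
takes vertex to vertex \cite[Theorem 3.2]{S1}.
\item[(M)] Let $H$ and $H'$ be as in the first sentence of Theorem
\ref{th:main}. Let $X_1,\dots,X_s$ be the components of the tangent cone
of $H$, and write $m(H,0)=\sum k_i\deg X_i$, where $k_i$ is the exponent of
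the corresponding factor of the initial form. Then there is a bilipschitz
homeomorphism $\Psi$ of $\C^n$, fixing $0$, such that the $\Psi(X_i)$ are
the components of the tangent cone of $H'$ and
$m(H',0)=\sum k_i\deg\Psi(X_i)$ (\cite{S1}, \cite[Proposition
1.6]{FS}; see also \cite[Section 2]{S2}).
\end{enumerate}

The irreducible components of a complex algebraic set are the closures of
the connected components of its regular part. So by (R), a bilipschitz
homeomorphism between complex algebraic sets preserves singular loci and
takes components to components. Also by (R), a cone which is bilipschitz
homeomorphic to a linear space is linear.

For the rest of this section $X=\{P=0\}$ and $X'=\{P'=0\}$ are irreducible
hypersurface cones in $\C^n$, and $\varphi$ is a bilipschitz homeomorphism
of $\C^n$ with $\varphi(0)=0$ and $\varphi(X)=X'$. The following lemma is
due to L\^e \cite{L}. We recall the argument to show where irreducibility
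is used.

\begin{lemma}\label{le:mu}
$\mu_{X'}\circ\varphi=\mu_X$.
\end{lemma}

\begin{proof}
Since $P$ is irreducible, $H^1(\C^n\setminus X;\Z)$ is infinite cyclic and
generated by the class of $P/|P|$. The same holds for $P'$. So $\varphi$
lifts to a homeomorphism between the associated infinite cyclic covers.

Let $x\in X$ and let $B$ be a small ball centered at $x$. By Milnor's
fibration theorem, the part of the cover lying over $B\setminus X$ is
homotopy equivalent to $F_x$. Its homotopy type is unchanged, via the
inclusion, when $B$ is replaced by a smaller concentric ball. The same is
true at $\varphi(x)$. Nesting balls about $\varphi(x)$ alternately with
images of balls about $x$ shows that the two Milnor fibers have isomorphic
homology.
\end{proof}

\begin{proposition}\label{prop:pieces}
The map $Z\mapsto\varphi(Z)$ is a bijection from the pieces of $X$ to those
of $X'$, and it preserves the coefficients $w_Z$. It takes each
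distinguished subspace of $X$ to a linear subspace.
\end{proposition}

\begin{proof}
We prove the first statement for any two constructible functions $\beta$
and $\beta'$ with $\beta'\circ\varphi=\beta$, by induction on the dimension
of the support. The closures $A$ and $A'$ of the sets $\{\beta\neq0\}$ and
$\{\beta'\neq0\}$ are algebraic, and $\varphi(A)=A'$. Hence $\varphi$
matches their components.

On each component $Z$ of $A$, the function $\beta$ takes a constant
non-zero value $w_Z$ on a dense open subset. The same holds for $\beta'$ on
$\varphi(Z)$. The two values agree because two dense open subsets meet.
Subtracting $\sum w_Z\one_Z$ from $\beta$ and $\sum w_Z\one_{\varphi(Z)}$ from
$\beta'$ lowers the dimension of the supports, which completes the
induction.

The image of a distinguished subspace is thus a piece of $X'$ or a
component of $\Sing X'$. In both cases it is a cone, so it is linear by
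(R).
\end{proof}

\section{Linear sections}\label{sec:sections}

For a cone $Z\subset\C^n$ and $j\ge0$, let $\chi_j(Z)$ be the Euler
characteristic of the intersection of $\P Z$ with $j$ generic
hyperplanes. This number does not change if we replace $\C^n$ by a subspace
containing $Z$.

Let $X\subset\C^n$, $n\ge2$, be an irreducible hypersurface cone of degree
$d$. We regard $\mu_X$ also as a function on $\P^{n-1}$. This is consistent,
since for $x\ne0$ the fiber $F_x$ is homotopy equivalent to the Milnor
fiber of $\P X$ at $[x]$. Choose a generic flag
$\emptyset=L_{-1}\subset L_0\subset\dots\subset L_{n-1}=\P^{n-1}$ of linear
subspaces, with $\dim L_i=i$, and put $A_i=L_i\setminus L_{i-1}$. Define
\[
c_i=\chi(L_i\setminus\P X)\quad(-1\le i\le n-1),\qquad
a_i=\int_{A_i}\mu_X\,d\chi\quad(0\le i\le n-1),
\]
and complete these sequences by $c_n=c_{n-1}$ and $a_n=\mu_X(0)$. From
\eqref{eq:decomp} we have
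\begin{equation}\label{eq:a}
a_i=\sum_Zw_Z\bigl(\chi_{n-1-i}(Z)-\chi_{n-i}(Z)\bigr)
\qquad(0\le i\le n-1).
\end{equation}

\begin{lemma}\label{le:recursion}
$c_i+(d-1)c_{i-1}=1+a_i$ for $0\le i\le n$.
\end{lemma}

\begin{proof}
For $i=0$ we have $c_0=1$ and $c_{-1}=a_0=0$. For $i=n$ the formula says
that $\chi(F_0)=d\,c_{n-1}$. This holds because $F_0\cong\{P=1\}$ is a
$d$-fold cover of $\P^{n-1}\setminus\P X$.

Suppose $1\le i\le n-1$. Let $\pi\colon Y\to\P^{n-1}$ be an embedded
resolution of $\P X$ which is an isomorphism over its complement, and write
$\pi^*(\P X)=\sum N_kD_k$. Let $D_k^\circ$ be the set of points of $D_k$
lying on no other component. A'Campo's formula \cite{A} gives
\[
\chi(F_x)=\sum_kN_k\,\chi\bigl(D_k^\circ\cap\pi^{-1}[x]\bigr)
\qquad([x]\in\P X).
\]
Integrating over $A_i\cap\P X$, whose Euler characteristic is
$1-(c_i-c_{i-1})$, we get
\begin{equation}\label{eq:integrated}
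a_i+1-c_i+c_{i-1}=\sum_kN_k\,\chi\bigl(D_k^\circ\cap\pi^{-1}(A_i)\bigr).
\end{equation}

Put $Y_i=\pi^{-1}(L_i)$. By Bertini's theorem $Y_i$ is smooth, and
$E=Y_{i-1}+\sum_kD_k|_{Y_i}$ is a simple normal crossing divisor on it. Let
$\gamma$ be the Chern class of degree $i-1$ of the bundle
$T_{Y_i}(-\log E)$. On a component $G$ of $E$, this bundle is an extension
of the logarithmic tangent bundle of $G$ by a trivial line bundle. So by the
logarithmic Gauss--Bonnet formula, $\gamma\cdot G$ is the Euler
characteristic of the part of $G$ lying on no other component of $E$.

The right side of \eqref{eq:integrated} is therefore
$\gamma\cdot\sum N_kD_k|_{Y_i}$. Since $\sum N_kD_k|_{Y_i}$ is linearly
equivalent to $d\,Y_{i-1}$, it equals
$d\,\gamma\cdot Y_{i-1}=d\,c_{i-1}$.
\end{proof}

\begin{proposition}\label{prop:degree}
The sequence $a_0,\dots,a_n$ determines $d$ and all the numbers $\chi_j(X)$.
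\end{proposition}

\begin{proof}
Put $p_i=(-1)^i(c_i-c_{i-1})$ for $0\le i\le n$. Then $p_0=1$ and $p_n=0$.
For $0<i<n$ we have $p_i=(-1)^i\chi(A_i\setminus\P X)$. By Dimca and
Papadima \cite[Theorem 1]{DP}, this is the degree of the gradient map of the
restriction of $P$ to a generic subspace of dimension $i+1$. So all $p_i$
are non-negative. Subtracting consecutive cases of Lemma
\ref{le:recursion} gives
\[
p_i=(d-1)p_{i-1}+(-1)^i(a_i-a_{i-1})\qquad(1\le i\le n).
\]

Suppose that an irreducible hypersurface cone $X'\subset\C^n$ of degree $d'>d$
has the same numbers $a_i$. Then
\[
p'_i-p_i=(d'-1)p'_{i-1}-(d-1)p_{i-1}.
\]
Thus $p'_1>p_1$, and $p'_{i-1}>p_{i-1}\ge0$ implies $p'_i>p_i$. We arrive at
$p'_n>p_n$, whereas both are zero. So $d$ is determined. Lemma
\ref{le:recursion} then determines the $c_i$, and
$\chi_j(X)=n-j-c_{n-1-j}$ for $0\le j\le n$. The remaining $\chi_j(X)$ are
zero.
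\end{proof}

\section{Cylinders}\label{sec:cylinders}

In this section we prove:

\begin{proposition}\label{prop:cylinder}
Let $Z$ be an elementary cone, $Z'$ any cone, and $\psi\colon Z\to Z'$ a
bilipschitz homeomorphism with $\psi(0)=0$. Then $Z'$ is elementary and
$\chi_j(Z')=\chi_j(Z)$ for all $j$.
\end{proposition}

If $Z$ is linear this follows from (R). So from now on
$Z=C\oplus\Lambda$, where $\dim\Lambda=k$ and $C$ is the cone over an
irreducible projective curve $\Gamma$ of degree $e$. Let $b$ be the first
Betti number of $\Gamma$, so that $\chi(\Gamma)=2-b$. Cohomology has integer
coefficients.

The Gysin sequence of $C\setminus\{0\}\to\Gamma$ shows that the groups
$H^1$, $H^2$ and $H^3$ of $C\setminus\{0\}$ are $\Z^b$, $\Z^b\oplus\Z/e$ and $\Z$.
The link of $Z$ is the $2k$-fold suspension of the link of $C$. Hence
\begin{equation}\label{eq:link}
\widetilde H^i(Z\setminus\{0\})=
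\begin{cases}
\Z^b&i=2k+1,\\
\Z^b\oplus\Z/e&i=2k+2,\\
\Z&i=2k+3,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}\label{le:gysin}
Let $W$ be a cone which is homeomorphic to $Z$ by a homeomorphism fixing the
vertex. Then $W$ is irreducible of degree $e$.
\end{lemma}

\begin{proof}
The variety $B=\P W$ is connected and of pure dimension $k+1$, and the
cohomology of $N=W\setminus\{0\}$ is given by \eqref{eq:link}. Let $h$ be the
hyperplane class, and consider the Gysin sequence
\[
\cdots\to H^{i-2}(B)\xrightarrow{\ h\ }H^i(B)\to H^i(N)\to
H^{i-1}(B)\xrightarrow{\ h\ }H^{i+1}(B)\to\cdots.
\]
For $i=2k+3$ it gives $H^{2k+2}(B)\cong\Z$, so $B$ is irreducible.

For $1\le i\le2k$, multiplication by $h$ maps onto $H^i(B)$. Therefore
$H^{2k}(B)$ is generated by $h^k$, and $H^{2k-1}(B)=0$. The latter implies
that $H^{2k+1}(B)$ embeds in $H^{2k+1}(N)$, so it is torsion free. Since
$h^{k+1}$ is $\deg W$ times a generator of $H^{2k+2}(B)$, we obtain an exact
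sequence
\[
0\to\Z/\deg W\to H^{2k+2}(N)\to H^{2k+1}(B)\to0.
\]
The torsion subgroup of $H^{2k+2}(N)$ thus has order $\deg W$. By
\eqref{eq:link} it has order $e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cylinder}]
By the lemma, $Z'$ is irreducible of degree $e$. Let $y\in\Lambda$ and
$y'=\psi(y)$. The tangent cone of $Z$ at $y$ is $Z$ itself. By (T), the lemma
applies also to the reduced tangent cone of $Z'$ at $y'$, which therefore has
degree $e$. It follows that
\[
m(Z',y')\ge e=\deg Z'.
\]

An irreducible variety having a point whose multiplicity equals the degree is
a union of lines through that point \cite[Chapter 5]{Mu}. So $Z'$ is stable
under homotheties with center $y'$, as well as those with center $0$. The
homothety with center $y'$ and ratio $t$, followed by the one with center $0$
and ratio $t^{-1}$, is the translation by $(t^{-1}-1)y'$. These translations
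generate the group $\C y'$.

We conclude that $Z'$ is stable under translation by the linear span of
$\psi(\Lambda)$. This span has dimension at least $k$, by invariance of domain.
Hence $Z'=C'\oplus\Lambda'$, where $\dim\Lambda'=k$ and $C'$ is the cone over an
irreducible curve $\Gamma'$. By \eqref{eq:link}, the curves $\Gamma'$ and
$\Gamma$ have the same degree and the same first Betti number.

Finally, for $j\le k$ the intersection of $Z$ with $j$ generic hyperplanes
is linearly isomorphic to $C\oplus\C^{k-j}$. So
\[
\chi_j(Z)=2-b+k-j\quad(j\le k),\qquad\chi_{k+1}(Z)=e,\qquad
\chi_j(Z)=0\quad(j>k+1).
\]
The same formulas hold for $Z'$.
\end{proof}

\section{Bilipschitz invariance of the degree}\label{sec:invariance}

We prove more than the invariance of the degree, since the induction
requires it.

\begin{theorem}\label{th:cones}
Let $X$ and $X'$ be irreducible hypersurface cones in $\C^n$, $n\ge2$, and let
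$\varphi$ be a bilipschitz homeomorphism of $\C^n$ with $\varphi(0)=0$ and
$\varphi(X)=X'$. If $X$ is admissible, then $\deg X=\deg X'$ and
$\chi_j(X)=\chi_j(X')$ for all $j$.
\end{theorem}

\begin{proof}
We use induction on $n$. Let $Z$ be a piece of $X$. By Proposition
\ref{prop:pieces}, $Z'=\varphi(Z)$ is a piece of $X'$ with the same coefficient,
and all pieces of $X'$ arise in this way. We claim that
$\chi_j(Z)=\chi_j(Z')$ for all $j$.

If $Z$ is elementary, this is Proposition \ref{prop:cylinder}. Otherwise $Z$ is
an admissible hypersurface of a distinguished subspace $\Lambda$, and
$4\le\dim\Lambda<n$. By Proposition \ref{prop:pieces}, $\varphi(\Lambda)$ is a
linear space of the same dimension, and $Z'$ is an irreducible hypersurface
cone in it. The claim then follows from the induction hypothesis, applied to
$\varphi|_\Lambda$.

By \eqref{eq:a}, $X$ and $X'$ have the same numbers $a_0,\dots,a_{n-1}$. By
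Lemma \ref{le:mu} they have the same $a_n$. Proposition \ref{prop:degree}
completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We may assume $n\ge2$. By (M) it suffices to show that
$\deg X_i=\deg\Psi(X_i)$ for each $i$. If $X_i$ is admissible, this is Theorem
\ref{th:cones}. If its Milnor fiber has non-zero Euler characteristic, it is the
known case (\cite[proof of Theorem 2.3]{FS}; the statement for all $n$ is in
\cite[Section 2]{S2}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Put $X=X_0\times\C^k$. Then $\mu_X$ is the pull-back of $\mu_{X_0}$. So the
pieces of $X$ are the sets $Z_0\times\C^k$, where $Z_0$ is a piece of $X_0$.
Such a set is elementary if $\dim Z_0\le2$ or $Z_0$ is linear. In particular
the proposition holds when $\dim\Sing X_0\le2$.

In the only remaining case, $Z_0$ is a hypersurface of a four-dimensional
linear component $\Lambda_0$ of $\Sing X_0$. Then $\dim\Sing Z_0\le2$. By the
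case just treated, $Z_0\times\C^k$ is an admissible hypersurface of
$\Lambda_0\times\C^k$, and this subspace is distinguished for $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cases}]
(1) An irreducible hypersurface in $\C^r$, $r\le4$, has a singular locus of
dimension at most two. So Proposition \ref{prop:criterion} applies to each
factor.

(2) A piece of dimension greater than two is a three-dimensional component of
the singular locus. By hypothesis it is elementary.

(3) If the initial form is reducible, each irreducible factor defines a
hyperplane or a cylinder over a quadric cone with isolated singularity, and
Proposition \ref{prop:criterion} applies. Otherwise the tangent cone is
$X_0\times\C^k$, with $X_0\subset\C^r$ an irreducible cubic and $r\le5$. By (1)
we may take $r=5$. A generic plane section of $\P X_0$ is an irreducible cubic
curve, so it has at most one singular point. Hence a three-dimensional component
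of $\Sing X_0$ has degree one, and Proposition \ref{prop:criterion} applies
again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codim}]
Choose a complex analytic stratification of $H$ which satisfies the frontier
condition and such that the multiplicity is constant on each stratum. Let
$\Sigma$ be the union of the strata of dimension at most $n-5$.

A point $x\in H\setminus\Sigma$ lies on a stratum given in local coordinates by
$z_1=\dots=z_c=0$, with $c\le4$. If $H$ has multiplicity $m$ along this stratum,
its equation lies in the ideal $(z_1,\dots,z_c)^m$. Its initial form at $x$
therefore involves only $z_1,\dots,z_c$, and Corollary \ref{cor:cases}\,(1)
applies.
\end{proof}

\section{Examples}\label{sec:examples}

In each of the following examples $P$ is irreducible, its Milnor fiber has
Euler characteristic zero, and its singular locus has dimension at least three.
So neither the Euler characteristic criterion of \cite{FS} nor the theorem of
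\cite{S2} applies. Theorem \ref{th:main} proves the conjecture for every reduced
germ whose initial form is a power of $P$, whatever its higher order terms.

\begin{example}[A cylinder with a singular conic]
Let $q=x_0x_2-x_1^2$ and
\[
P=x_0q^2-x_2^3x_3^2,
\]
considered as a polynomial on $\C^n$ with $n\ge5$. It is irreducible because
$x_0/x_2^3$ is not a square. It is weighted homogeneous for the weights
$(0,1,2,-1)$. The four fixed points of the corresponding $\C^*$-action on
$\P^3$ lie on $\{P=0\}$, so $\chi(F_0)=0$. The singular locus contains the
nonlinear cylinder $\{q=x_3=0\}$, of dimension $n-2$. Corollary
\ref{cor:cases}\,(1) applies.
\end{example}

\begin{example}[A piece which is not elementary]
Let $g_1,\dots,g_r$ be linearly independent binary forms of degree $d-1$ with no
common root, where $r=3$ or $4$, and let
\[
P=\sum_{i=1}^ry_ig_i(x_1,x_2).
\]
The Milnor fiber is a bundle of affine spaces over $\C^2\setminus\{0\}$, so
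$\chi(F_0)=0$. The singular locus is the linear space $\Lambda=\{x=0\}$, of
dimension $r$. So Proposition \ref{prop:criterion} applies. For $r=3$ this is an
example in $\C^5$.

Blowing up $\Lambda$ gives an embedded resolution. For $y\ne0$, A'Campo's formula
then gives
\[
\chi(F_{(0,y)})=(d-1)(2-\nu(y)),
\]
where $\nu(y)$ is the number of distinct roots of $\sum y_ig_i$. When $r=4$, the
cone over the dual surface of the curve $[g_1:\dots:g_4]$ is therefore a piece.
It is not elementary, since that curve does not lie in a plane. This example
needs the inductive clause of Definition \ref{def:admissible}.
\end{example}

\begin{example}[Sums of monomials]
For $r\ge3$ and $d\ge3$, let
\[
P=\sum_{i=1}^rx_{i1}x_{i2}\cdots x_{id}.
\]
The singular locus is a union of coordinate subspaces of dimension $r(d-2)$. By
the Thom--Sebastiani theorem, the Milnor fiber at a singular point is homotopy
equivalent to a join of tori of positive dimension. So $\mu_X=-1$ on $\Sing X$,
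and in particular $\chi(F_0)=0$. By inclusion and exclusion all the pieces are
coordinate subspaces, and $X$ is admissible.
\end{example}

\begin{thebibliography}{99}
\bibitem{A} N. A'Campo, La fonction z\^eta d'une monodromie, Comment. Math. Helv.
50 (1975), 233--248.

\bibitem{BFLS} L. Birbrair, A. Fernandes, L\^e D. T. and J. E. Sampaio, Lipschitz
regular complex algebraic sets are smooth, Proc. Amer. Math. Soc. 144 (2016),
983--987.

\bibitem{BFSV} L. Birbrair, A. Fernandes, J. E. Sampaio and M. Verbitsky,
Multiplicity of singularities is not a bi-Lipschitz invariant, Math. Ann. 377
(2020), 115--121.

\bibitem{DP} A. Dimca and S. Papadima, Hypersurface complements, Milnor fibers and
higher homotopy groups of arrangements, Ann. of Math. 158 (2003), 473--507.

\bibitem{E} C. Eyral, Zariski's multiplicity question and aligned singularities,
C. R. Math. Acad. Sci. Paris 342 (2006), 183--186.

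\bibitem{FS} A. Fernandes and J. E. Sampaio, Multiplicity of analytic hypersurface
singularities under bi-Lipschitz homeomorphisms, J. Topol. 9 (2016), 927--933.

\bibitem{FFS} J. Fern\'andez de Bobadilla, A. Fernandes and J. E. Sampaio,
Multiplicity and degree as bi-Lipschitz invariants for complex sets, J. Topol. 11
(2018), 958--966.

\bibitem{L} L\^e D. T., Topologie des singularit\'es des hypersurfaces complexes,
Ast\'erisque 7--8 (1973), 171--182.

\bibitem{M} D. B. Massey, L\^e cycles and hypersurface singularities, Lecture Notes
in Math. 1615, Springer, 1995.

\bibitem{Mu} D. Mumford, Algebraic geometry I: complex projective varieties,
Springer, 1976.

\bibitem{PP} A. Parusi\'nski and P. Pragacz, A formula for the Euler characteristic
of singular hypersurfaces, J. Algebraic Geom. 4 (1995), 337--351.

\bibitem{Pr} D. Prill, Cones in complex affine space are topologically singular,
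Proc. Amer. Math. Soc. 18 (1967), 178--182.

\bibitem{S1} J. E. Sampaio, Bi-Lipschitz homeomorphic subanalytic sets have
bi-Lipschitz homeomorphic tangent cones, Selecta Math. 22 (2016), 553--559.

\bibitem{S2} J. E. Sampaio, The metric Zariski multiplicity conjecture in dimension
4, arXiv:2610.41954 (2026).

\bibitem{Z} O. Zariski, Some open questions in the theory of singularities, Bull.
Amer. Math. Soc. 77 (1971), 481--491.
\end{thebibliography}
\end{document}
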